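\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ld}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\La}{\Delta}
\newcommand{\D}{\nabla}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large time asymptotics of singular solutions]{A short proof of the large time asymptotics of singular solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$, $0<m<\frac{n-2}{n}$ and $\frac{2}{1-m}<\gamma<n$. K.M.~Hui and Soojung Kim proved that a solution of $u_t=\Delta u^m$ in $(\R^n\setminus\{0\})\times(0,\infty)$, whose initial value is comparable to $|x|^{-\gamma}$ and differs from $A_0|x|^{-\gamma}$ by a function in a weighted $L^1$-space, converges after rescaling to a singular self-similar profile. We give a short self-contained proof. The profile is a stable separatrix of a planar system. Convergence in the weighted norm follows by scaling one contraction inequality. Locally uniform convergence then follows from the mean value inequality for subharmonic functions. The convergence proof uses neither compactness nor parabolic regularity theory. It gives explicit rates, needs no lower bound on the initial value, and applies for all $\frac{2}{1-m}<\gamma<\frac{n-2}{m}$.
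\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the fast diffusion equation
\begin{equation}\label{fde}
u_t=\La u^m
\end{equation}
in the subcritical range $0<m<\frac{n-2}{n}$, $n\ge3$. This range contains the exponent $m=\frac{n-2}{n+2}$ of the conformally flat Yamabe flow, and it allows a point singularity of the initial value to survive forever. Background can be found in the books of P.~Daskalopoulos and C.E.~Kenig \cite{DK} and J.L.~V\'azquez \cite{V1,V2}. We write $\Omega=\R^n\setminus\{0\}$ and consider the problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
u_t&=\La u^m&&\mbox{in }\Omega\times(0,\infty)\\
u(\cdot,0)&=u_0&&\mbox{in }\Omega.
\end{aligned}\right.
\end{equation}
The model initial values are those with
\begin{equation}\label{trapped0}
A_1|x|^{-\gamma}\le u_0(x)\le A_2|x|^{-\gamma}\quad\mbox{in }\Omega,\qquad 0<A_1<A_2.
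\end{equation}
Throughout the paper $m$ and $n$ are as above and
\begin{equation}\label{parameters}
N:=\frac{n-2}{m},\qquad \frac{2}{1-m}<\gamma<N,\qquad
\be:=\frac{1}{2-\gamma(1-m)},\qquad \al:=\frac{2\be-1}{1-m}.
\end{equation}
Thus $N>n$, $\be<0$ and $\al=\be\gamma$.

K.M.~Hui and Soojung Kim \cite{HK} determined the large time behavior of \eqref{cauchy}, \eqref{trapped0} for $\gamma<n$. They construct self-similar profiles by an inversion and two fixed point arguments. They then extract an eternal limit of the rescaled solution by parabolic estimates, and identify it by a strict contraction principle and the method of S.~Osher and J.~Ralston \cite{OR}. K.M.~Hui and Jongmyeong Kim \cite{HJK} gave another fixed point construction of the profiles and carried this scheme over to $n\le\gamma<N$. The related problem of convergence to eternal self-similar solutions was studied by K.M.~Hui and J.~Park \cite{HPa} and recently by S.Y.~Hsu \cite{Hs}.

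Our aim is a short proof of the convergence theorem of \cite{HK}. No result of these four papers is used, so we also construct the profiles and the solutions to which the theorem refers.

The function $t^{-\al}f(t^{-\be}x)$ is a positive solution of \eqref{fde} exactly when
\begin{equation}\label{elliptic}
\La f^m+\al f+\be x\cdot\D f=0,\quad f>0\quad\mbox{in }\Omega.
\end{equation}

\begin{thm}[Existence of self-similar profile]\label{thm-profile}
For each $A>0$ there is exactly one solution $f\in C^2(\Omega)$ of \eqref{elliptic} such that
\begin{equation}\label{limits}
\lim_{|x|\to0}|x|^{\gamma}f(x)=A\quad\mbox{and}\quad\lim_{|x|\to\infty}|x|^{N}f(x)=D_A
\end{equation}
for some $D_A\in(0,\infty)$. It is smooth and radially symmetric, and
\begin{equation}\label{profile-bound}
f(x)\le\min\left(A|x|^{-\gamma},\,D_A|x|^{-N}\right)\quad\mbox{in }\Omega.
\end{equation}
\end{thm}

\begin{remark}\label{rmk-scaling}
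We keep the parametrization of \cite{HK}. Let $f_1$ be the profile with $A=1$, and for $\ld>0$ set
\[
f_\ld(x):=\ld^{\frac{2}{1-m}}f_1(\ld x),\qquad U_\ld(x,t):=t^{-\al}f_\ld(t^{-\be}x).
\]
Then $f_\ld$ is the profile with $A=\ld^{\frac{2}{1-m}-\gamma}$. We have $|x|^\gamma U_\ld(x,t)=|y|^\gamma f_\ld(y)$ with $y=t^{|\be|}x$. Hence $U_\ld\le A|x|^{-\gamma}$, and $U_\ld(\cdot,t)\to A|x|^{-\gamma}$ locally uniformly in $\Omega$ as $t\to0$. Given $A_i>0$, we always write $\ld_i:=A_i^{1/(\frac{2}{1-m}-\gamma)}$.
\end{remark}

We call a solution $u$ of \eqref{cauchy} \emph{admissible} if, for some constant $M$,
\begin{equation}\label{admissible}
u(x,t)\le M|x|^{-\gamma}\quad\mbox{in }\Omega\times(0,\infty).
\end{equation}
In particular, any solution lying below some $U_\ld$ is admissible. Let
\[
\|g\|_{L^1(r^{-\mu};\R^n)}:=\int_{\R^n}|g(x)||x|^{-\mu}\,dx,\qquad
\mu_1:=\max(0,n-\gamma),\qquad \mu_2:=n-2-m\gamma.
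\]
By \eqref{parameters}, $0\le\mu_1<\mu_2<n-2$.

\begin{thm}[Weighted $L^1$-contraction]\label{thm-contraction}
Let $u,v$ be admissible solutions with initial values $u_0,v_0$, and let $0\le\mu<\mu_2$. Then
\begin{equation}\label{contraction}
\int_{\R^n}(u-v)_+(x,t)|x|^{-\mu}\,dx\le\int_{\R^n}(u_0-v_0)_+|x|^{-\mu}\,dx\quad\forall t>0,
\end{equation}
and the same holds with absolute values in place of positive parts. In particular, $u_0\le v_0$ implies $u\le v$.
\end{thm}

\begin{thm}[Existence]\label{thm-existence}
If $u_0$ satisfies \eqref{trapped0}, then \eqref{cauchy} has exactly one admissible solution $u$, and $U_{\ld_1}\le u\le U_{\ld_2}$ in $\Omega\times(0,\infty)$.
\end{thm}

The main result describes the rescaled function
\[
\tilde u(y,\tau):=t^{\al}u(t^{\be}y,t),\qquad\tau:=\log t.
\]

\begin{thm}\label{thm-main}
Let $u$ be an admissible solution of \eqref{cauchy} such that
\begin{equation}\label{hypothesis}
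E:=\big\|u_0-A_0|x|^{-\gamma}\big\|_{L^1(r^{-\mu};\R^n)}<\infty
\end{equation}
for some $A_0>0$ and $\mu_1<\mu<\mu_2$. Then $\tilde u(\cdot,\tau)\to f_{\ld_0}$ as $\tau\to\infty$, both in $L^1(r^{-\mu_1};\R^n)$ and uniformly on every compact set $K\subset\Omega$. More precisely, let $\sigma:=|\be|(\mu+\gamma-n)>0$. There are constants $C$, $C_K$ such that for all $\tau\ge0$,
\begin{align}
\|\tilde u(\cdot,\tau)-f_{\ld_0}\|_{L^1(r^{-\mu};\R^n)}&\le E\,e^{-\sigma\tau},\label{rate1}\\
\|\tilde u(\cdot,\tau)-f_{\ld_0}\|_{L^1(r^{-\mu_1};\R^n)}&\le C\exp\Big(-\frac{N-n+\mu_1}{N-n+\mu}\,\sigma\tau\Big),\label{rate2}\\
\sup_K|\tilde u(\cdot,\tau)-f_{\ld_0}|&\le C_K\,e^{-\sigma\tau/(n+1)}.\label{rate3}
\end{align}
\end{thm}

The main theorem of \cite{HK} (Theorem 1.5 in the arXiv version) is the convergence assertion in the case where $\gamma<n$, $A_1\le A_0\le A_2$, and $u$ is the solution of Theorem \ref{thm-existence}.

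For $\gamma<n$ the norm with weight $|x|^{-\mu_1}$ is scale invariant. Contraction in that norm gives no decay, which is why a limiting argument appears in \cite{HK}. We work instead with the weight $|x|^{-\mu}$ of the hypothesis, for which rescaling produces the factor $e^{-\sigma\tau}$, and we change the weight only at the end. Two further points shorten the proof. First, the profile is obtained from one invariant strip and one identity, and its uniqueness is a consequence of Theorem \ref{thm-contraction}. Second, the value of $u^m$ at a point lies, up to a small error, between its means over a later and an earlier cylinder (Lemma \ref{lem-mean}). This replaces the parabolic H\"older and Schauder theory used in \cite{HK,Hs}, which we need only to construct the solution in Theorem \ref{thm-existence}.

Several ingredients come from earlier work.
\begin{itemize}
\item The phase plane approach to these profiles is that of V\'azquez \cite[Chapter 5]{V1}, whose treatment is described in \cite{HK} as heuristic. Our variable $z$ is, up to a sign and an additive constant, the one used in \cite{HJK}.
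\item Theorem \ref{thm-contraction} rests on Kato's inequality with a superharmonic weight, as in \cite{HK}. The approximation on annuli in Theorem \ref{thm-existence} also follows \cite{HK}, with the initial value recovered as by M.A.~Herrero and M.~Pierre \cite{HP}.
\item Deducing convergence by rescaling a weighted contraction appears, for the eternal problem, in \cite{HPa} and \cite{Hs}. Hsu's proof is the closest to the $L^1$ part of ours. It uses weights that behave like $|x|^{-\mu}$ at the origin and like $|x|^{2-n}$ at infinity, and it controls the tail by a profile.
\item Corollary \ref{cor-BC} and its proof by scaling are due to Ph.~B\'enilan and M.G.~Crandall \cite{BC}. Pointwise bounds were derived from this monotonicity and Green functions by M.~Bonforte and V\'azquez \cite{BV} and by Bonforte and A.~Figalli \cite[Section 4]{BF}. Lemma \ref{lem-mean} is a local variant of their idea.
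\end{itemize}

We use the following conventions.
\begin{itemize}
\item As in \cite{HK}, a solution of \eqref{cauchy} is a positive function $u\in C^{2,1}(\Omega\times(0,\infty))$ which satisfies \eqref{fde} and tends to $u_0$ in $L^1_{\loc}(\Omega)$ as $t\to0$.
\item $B_R(x)$ is the open ball of radius $R$ about $x$, $B_R=B_R(0)$, and $\cA_R=B_R\setminus\overline B_{1/R}$.
\item $\av{g}{Q}$ is the mean value of $g$ over the set $Q$.
\end{itemize}

Section \ref{sec-planar} treats the planar system, and section \ref{sec-profiles} deduces Theorem \ref{thm-profile} from it. Theorems \ref{thm-contraction}, \ref{thm-existence} and \ref{thm-main} are proved in section \ref{sec-asymptotic}.

\section{Planar system for self-similar profiles}\label{sec-planar}

For a positive function $f$ of $r=|x|$, let
\begin{equation}\label{variables}
s=\log r,\qquad X=\frac{|\be|}{m}\,r^2f^{1-m},\qquad z=-\frac{rf_r}{f}.
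\end{equation}
Since $r^2\La f^m=(f^m)_{ss}+(n-2)(f^m)_s$ and $(f^m)_s=-mzf^m$, we have
\[
\frac{r^2\La f^m}{mf^m}=-z_s-mz(N-z),\qquad \frac{r^2(\al f+\be rf_r)}{mf^m}=X(z-\gamma).
\]
Hence \eqref{elliptic} becomes
\begin{equation}\label{system}
\left\{\begin{aligned}
X_s&=\big(2-(1-m)z\big)X\\
z_s&=X(z-\gamma)-mz(N-z).
\end{aligned}\right.
\end{equation}
Conversely, given a solution of \eqref{system} with $X>0$, define $f$ by the formula for $X$ in \eqref{variables}. The first equation then says that $z=-rf_r/f$, and the second that $f$ solves \eqref{elliptic}.

We use the stable manifold theorem in the following form \cite[Section 2.7]{P}. Suppose a smooth planar vector field vanishes at $P$ and its linearization there has eigenvalues of opposite signs. If $e$ is an eigenvector for the negative eigenvalue, then some trajectory $p(s)$ tends to $P$ exponentially fast as $s\to\infty$, with $(p(s)-P)/|p(s)-P|\to e/|e|$.

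\begin{lemma}\label{lem-orbit}
The system \eqref{system} has a solution on $\R$ with $X>0$, $\gamma<z<N$, and
\[
\int_0^\infty(N-z)\,ds<\infty,\qquad\int_{-\infty}^0(z-\gamma)\,ds<\infty.
\]
\end{lemma}

\begin{proof}
Let $\kappa:=(1-m)N-2>0$. The linearization of \eqref{system} at the equilibrium $(X,z)=(0,N)$ is
\[
\begin{pmatrix}-\kappa&0\\ N-\gamma&n-2\end{pmatrix},
\]
and $(n-2+\kappa,\,\gamma-N)$ is an eigenvector for $-\kappa$. So there is a trajectory which lies in the strip $\{X>0,\ \gamma<z<N\}$ for large $s$, and along which $N-z$ decays exponentially as $s\to\infty$.

Follow this trajectory backwards. By the first equation, $X$ stays positive. On the line $z=\gamma$ we have $z_s=-m\gamma(N-\gamma)<0$, and on $z=N$ we have $z_s=X(N-\gamma)>0$. The field thus points strictly out of the strip along both lines, so the backward trajectory cannot reach either of them. In the strip $X_s/X$ is bounded, and hence the solution exists for all $s\in\R$.

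Moreover $X_s/X<2-(1-m)\gamma=-1/|\be|$. Therefore $1/X(s)\le e^{s/|\be|}/X(0)$ for $s\le0$, and $1/X$ is bounded and integrable on $(-\infty,0)$. Since $mN+2=n$, \eqref{system} gives
\[
z-\gamma=\Big(\frac zX\Big)_s+\frac{z(n-z)}{X}.
\]
As $z$ is bounded, integrating this identity shows that $\int_{-\infty}^0(z-\gamma)\,ds<\infty$.
\end{proof}

\section{Existence and uniqueness of singular profiles}\label{sec-profiles}

The uniqueness argument below uses Theorem \ref{thm-contraction}, whose proof does not involve the profiles.

\begin{proof}[Proof of Theorem \ref{thm-profile}]
Let $f$ be the smooth radial solution of \eqref{elliptic} determined by Lemma \ref{lem-orbit}. Then
\[
\frac{d}{ds}\log(r^\gamma f)=\gamma-z<0,\qquad\frac{d}{ds}\log(r^Nf)=N-z>0.
\]
By the lemma, $r^\gamma f$ increases to a finite positive limit as $r\to0$, and $r^Nf$ does so as $r\to\infty$. This gives \eqref{limits} and \eqref{profile-bound} for one value of $A$. Replacing $f$ by $\ld^{\frac2{1-m}}f(\ld x)$ preserves \eqref{elliptic} and multiplies $A$ by $\ld^{\frac{2}{1-m}-\gamma}$, so every $A>0$ occurs.

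If $f$ is any solution of \eqref{elliptic} and \eqref{limits}, then $|x|^\gamma f$ is bounded. As in Remark \ref{rmk-scaling}, $t^{-\al}f(t^{-\be}x)$ is then an admissible solution with initial value $A|x|^{-\gamma}$. By Theorem \ref{thm-contraction} there is only one such solution.
\end{proof}

\section{Existence and convergence of singular solutions}\label{sec-asymptotic}

\subsection{Contraction and existence}

Kato's inequality \cite{K} states that $\La W_+\ge\chi_{\{W>0\}}\La W$ in the sense of distributions for $W\in C^2$. Let $u,v$ be positive classical solutions of \eqref{fde} in $D\times(0,\infty)$, $D$ open, which take initial values $u_0,v_0$ in $L^1_{\loc}(D)$. With $W=u^m-v^m$ we have $\partial_t(u-v)_+=\chi_{\{W>0\}}\La W$ almost everywhere. We multiply by $0\le\zeta\in C_0^\infty(D)$, integrate over $D\times(t_0,t)$ and let $t_0\to0$ to obtain
\begin{equation}\label{kato}
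\int(u-v)_+(x,t)\,\zeta\,dx\le\int(u_0-v_0)_+\,\zeta\,dx+\int_0^t\!\!\int(u^m-v^m)_+\,\La\zeta\,dx\,dt'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-contraction}]
For $\delta>0$ let
\begin{equation}\label{weight}
\phi:=\frac{1}{r^\mu+\delta r^{n-2}},\qquad r=|x|.
\end{equation}
Since $\mu<n-2$, the function $\theta:=\delta r^{n-2}\phi\in(0,1)$ is increasing in $r$. We have
\[
-r\phi_r=\big(\mu+(n-2-\mu)\theta\big)\phi,\qquad
-\delta r^{n-1}\phi_r=\big(\mu+(n-2-\mu)\theta\big)\theta.
\]
The first formula gives $|\D\phi|\le(n-2)\phi/r$. The second shows that $r^{n-1}\phi_r$ decreases, so $\La\phi\le0$ in $\Omega$.

Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. For $j\ge2$ let $\eta_j(x):=\eta(x/j)-\eta(jx)$. Then $\eta_j\in C_0^\infty(\Omega)$, $0\le\eta_j\le1$, and $\eta_j=1$ outside $S_j:=\{r\le2/j\}\cup\{r\ge j\}$. Also $r|\D\eta_j|+r^2|\La\eta_j|\le C$ with $C$ independent of $j$. Hence $\La(\eta_j\phi)\le Cr^{-2}\phi\,\chi_{S_j}$. By \eqref{admissible} and \eqref{kato} with $\zeta=\eta_j\phi$,
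\[
\int(u-v)_+(x,t)\,\eta_j\phi\,dx\le\int(u_0-v_0)_+\,\phi\,dx+Ct\int_{S_j}r^{-2-m\gamma}\phi\,dx.
\]
The function $r^{-2-m\gamma}\phi$ is integrable near the origin because $\mu<\mu_2$. It is integrable near infinity because it is at most $\delta^{-1}r^{-n-m\gamma}$. So the last term vanishes as $j\to\infty$, and Fatou's lemma gives
\begin{equation}\label{phi-contraction}
\int(u-v)_+(x,t)\,\phi\,dx\le\int(u_0-v_0)_+\,\phi\,dx.
\end{equation}
Letting $\delta\to0$, we get \eqref{contraction} by monotone convergence. The version with absolute values follows by exchanging $u$ and $v$ and adding.
\end{proof}

\begin{cor}\label{cor-BC}
Every admissible solution satisfies $u_t\le\dfrac{u}{(1-m)t}$.
\end{cor}

\begin{proof}
For $\ell\ge1$, the function $\ell^{-\frac1{1-m}}u(x,\ell t)$ is an admissible solution with initial value at most $u_0$. It is therefore at most $u(x,t)$, with equality for $\ell=1$. Now differentiate with respect to $\ell$ at $\ell=1$.
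\end{proof}

For the existence theorem we use two classical facts about nondegenerate quasilinear equations (\cite[Chapters IV and V]{LSU}; see also \cite[Chapter 3]{V2}).
\begin{enumerate}
\item[(a)] Let $D$ be a smooth bounded domain. Let $\psi$ be smooth and positive on $\overline D\times[0,\infty)$ and satisfy \eqref{fde} near $\partial D\times\{0\}$. Then \eqref{fde} has a positive classical solution in $D\times(0,\infty)$ which is continuous up to the parabolic boundary and equals $\psi$ there. It obeys the comparison principle with smooth positive subsolutions and supersolutions.
\item[(b)] A sequence of classical solutions of \eqref{fde} which is locally uniformly bounded above and away from zero has a subsequence converging in $C^{2,1}_{\loc}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
Choose $g_j\in C_0^\infty(\cA_j)$, $j\ge2$, with $0\le g_j\le A_2-A_1$ and $g_j\to|x|^\gamma u_0-A_1$ in $L^1_{\loc}(\Omega)$. Let $u_j$ be given by (a) with $D=\cA_j$ and
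\[
\psi(x,t)=U_{\ld_1}(x,t+1/j)+|x|^{-\gamma}g_j(x).
\]
Then $u_j(\cdot,0)\to u_0$ in $L^1_{\loc}(\Omega)$. Since $0<m\gamma<n-2$, the function $A_2|x|^{-\gamma}$ is a supersolution, and so
\[
U_{\ld_1}(x,t+1/j)\le u_j(x,t)\le A_2|x|^{-\gamma}.
\]
By (b), a subsequence converges to a positive classical solution $u\le A_2|x|^{-\gamma}$ of \eqref{fde} in $\Omega\times(0,\infty)$.

Let $0\le\zeta\in C_0^\infty(\Omega)$ and let $j$ be large. Apply \eqref{kato} to $u_j,u_l$ in both orders, and let $l\to\infty$ along the subsequence. This gives
\[
\int|u_j-u|(x,t)\,\zeta\,dx\le\int|u_j(x,0)-u_0|\,\zeta\,dx+C_\zeta t.
\]
Since $u_j$ is continuous up to $t=0$, it follows that
\[
\limsup_{t\to0}\int|u(x,t)-u_0|\,\zeta\,dx\le2\int|u_j(x,0)-u_0|\,\zeta\,dx.
\]
The right side tends to $0$ as $j\to\infty$. So $u$ is an admissible solution of \eqref{cauchy}. Its uniqueness and the bounds $U_{\ld_1}\le u\le U_{\ld_2}$ follow from Theorem \ref{thm-contraction}.
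\end{proof}

\subsection{Large time behavior}

The next lemma turns integral estimates into pointwise ones.

\begin{lemma}[Mean value inequalities]\label{lem-mean}
Let $u$ be an admissible solution, $0<h\le\frac12$ and $\overline{B_h(x)}\subset\Omega$. Suppose that $u\le L$ in $B_h(x)\times(0,\infty)$. Let $I_+=(1,1+h)$, $I_-=(1-h,1)$ and $Q_\pm=B_h(x)\times I_\pm$. Then
\[
\av{u^m}{Q_+}-Ch\le u^m(x,1)\le\av{u^m}{Q_-}+Ch,
\]
where $C$ depends only on $m$ and $L$.
\end{lemma}

\begin{proof}
Let $V_\pm(y):=\frac1h\int_{I_\pm}u^m(y,t)\,dt$. By Corollary \ref{cor-BC}, $\partial_tu^m(x,t)\le L':=\frac{2m}{1-m}L^m$ for $t\ge\frac12$. Hence
\[
V_+(x)-L'h\le u^m(x,1)\le V_-(x)+L'h.
\]
By \eqref{fde}, $\La V_\pm=\frac1h\int_{I_\pm}u_t\,dt$, so $|\La V_\pm|\le L/h$ in $B_h(x)$. Thus $V_\pm$ and $-V_\pm$ become subharmonic when $\frac{L}{2nh}|y-x|^2$ is added to them. The mean value inequality now gives
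\[
\big|V_\pm(x)-\av{V_\pm}{B_h(x)}\big|\le Lh.
\]
Since $\av{V_\pm}{B_h(x)}=\av{u^m}{Q_\pm}$, the lemma holds with $C=L+L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $f=f_{\ld_0}$ and $U=U_{\ld_0}$, and choose $M\ge A_0$ in \eqref{admissible}. Fix $\tau\ge0$, and let
\[
k:=e^{\be\tau},\qquad w(x,t):=k^\gamma u(kx,e^\tau t).
\]
Since $k^{2-\gamma(1-m)}=e^\tau$, $w$ solves \eqref{cauchy} with initial value $k^\gamma u_0(kx)$. It satisfies \eqref{admissible} with the same $M$. Also $w(\cdot,1)=\tilde u(\cdot,\tau)$ and $U(\cdot,1)=f$. The constants below do not depend on $\tau$.

\smallskip
\noindent\emph{Step 1: the weight $|x|^{-\mu}$.} By Theorem \ref{thm-contraction}, for every $t>0$,
\begin{equation}\label{key}
\begin{aligned}
\int_{\R^n}|w-U|(x,t)|x|^{-\mu}\,dx&\le k^\gamma\int_{\R^n}\big|u_0(kx)-A_0|kx|^{-\gamma}\big||x|^{-\mu}\,dx\\
&=k^{\gamma+\mu-n}E=Ee^{-\sigma\tau}.
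\end{aligned}
\end{equation}
For $t=1$ this is \eqref{rate1}.

\smallskip
\noindent\emph{Step 2: the weight $|x|^{-\mu_1}$.} By Theorem \ref{thm-contraction}, both $w$ and $U$ lie below the self-similar solution with initial value $M|x|^{-\gamma}$. Hence $|\tilde u(y,\tau)-f(y)|\le D_M|y|^{-N}$ by \eqref{profile-bound}. We use \eqref{rate1} in $B_R$ and this bound outside $B_R$. Since $N>n$,
\[
\|\tilde u(\cdot,\tau)-f\|_{L^1(r^{-\mu_1};\R^n)}\le R^{\mu-\mu_1}Ee^{-\sigma\tau}+CR^{-(N-n+\mu_1)}\quad\forall R>0.
\]
The choice $R=e^{\sigma\tau/(N-n+\mu)}$ gives \eqref{rate2}.

\smallskip
\noindent\emph{Step 3: uniform convergence.} Choose $h_0\in(0,\frac12]$ so that the closed $h_0$-neighborhood $K'$ of $K$ lies in $\Omega$. By \eqref{admissible}, $w\le L$ on $K'\times(0,\infty)$ with $L$ independent of $\tau$. Let $x\in K$ and $0<h\le h_0$, and let $Q_\pm$ be as in Lemma \ref{lem-mean}.

Since $|a^m-1|\le|a-1|$ for $a\ge0$, we have $|w^m-U^m|\le U^{m-1}|w-U|$. The function $U$ is smooth and positive on $K'\times[\frac12,\frac32]$, so \eqref{key} gives
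\[
\big|\av{w^m}{Q_\pm}-f^m(x)\big|\le\av{|w^m-U^m|}{Q_\pm}+\av{|U^m-U^m(x,1)|}{Q_\pm}\le Ch^{-n}e^{-\sigma\tau}+Ch.
\]
Lemma \ref{lem-mean}, applied to $w$, then yields
\[
|\tilde u^m(x,\tau)-f^m(x)|\le C\big(h^{-n}e^{-\sigma\tau}+h\big)\quad\forall x\in K.
\]
Take $h=h_0e^{-\sigma\tau/(n+1)}$. Since $a\mapsto a^{1/m}$ is Lipschitz on bounded subsets of $[0,\infty)$, \eqref{rate3} follows.
\end{proof}

\begin{remark}
Let $g:=\big|u_0-A_0|x|^{-\gamma}\big|$. The convergence in Theorem \ref{thm-main} persists, without the rates, if \eqref{hypothesis} is weakened to $\int_{B_1}g|x|^{-\mu_1}dx<\infty$. For this we borrow the dominated convergence step of \cite{Hs}. Let $\phi$ be the weight \eqref{weight} with $\mu=\mu_1$ and $\delta=1$. By \eqref{phi-contraction} and a change of variables,
\[
\sup_{t>0}\int_{\R^n}|w-U|(x,t)\,\phi\,dx\le k^{\gamma+\mu_1-n}\int_{\R^n}\frac{g(x)\,dx}{|x|^{\mu_1}+k^{\mu_1+2-n}|x|^{n-2}}.
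\]
For $k\le1$ the factor in front is at most $1$. The integrand is at most $g\phi$, which is integrable because $\gamma>2$, and it tends to $0$ pointwise as $k\to0$. So the left side tends to $0$ as $\tau\to\infty$. Since $|x|^{-\mu_1}\le(1+R^{n-2-\mu_1})\phi$ in $B_R$, Steps 2 and 3 apply with this quantity in place of $Ee^{-\sigma\tau}$, if we first let $\tau\to\infty$ and then $R\to\infty$ and $h\to0$.
\end{remark}

\end{document}
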